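\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\mypara}[1]{\vspace{10pt}\noindent\textbf{\sffamily #1}}
\newcommand{\smallpara}[1]{\vspace{10pt}\noindent\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Opt}{\mbox{\sc Opt}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Tss}{T_{\mathrm{ss}}}
\newcommand{\Texp}{T_{\mathrm{expand}}}
\newcommand{\ClusterQuery}{\mbox{\sc ClusterQuery}}
\newcommand{\Cover}{\mbox{\sc Cover}}
\newcommand{\Sample}{\mbox{\sc Sample}}
\newcommand{\ssc}{\mbox{\sc SingleShotClustering}}
\newcommand{\etal}{\emph{et al.}}

\begin{document}

\title{Range-Clustering Queries Without Octrees}
\author{Claude}
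\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An orthogonal range-clustering query on a set $S$ of $n$ points in $\Reals^d$ specifies a box~$Q$ and an integer $k\geq 2$, and asks for a cheapest partition of $S\cap Q$ into at most $k$ clusters. Abrahamsen, de Berg, Buchin, Mehr and Mehrabi showed how to answer such queries $(1+\eps)$-approximately, with $O(n\log^{d-1}n)$ storage, for a class of cost functions that includes $k$-center and its min-sum variants. We give a short proof of their theorem, with the same storage and query time, in which the only search structure is a range tree with range maxima. The proof has two parts.
\begin{itemize}
\item After $k2^d$ rounds of halving the largest bounding box, the size of the largest remaining box is, up to a constant factor, a lower bound on the optimal cost.
\item A net of $S$, computed without knowledge of $Q$, gives a good sample of each of these boxes once the few net points lying just outside the box have been replaced by points inside it.
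\end{itemize}
\end{abstract}

%---------------------------------------------------------------
\section{Introduction}\label{sec:intro}

A range-searching data structure tells us which points of a set $S\subset\Reals^d$ lie in a query range $Q$, or how many there are. Often we would rather know how these points are grouped. We could report them all and then cluster them, but the time for this grows with $|S\cap Q|$. A \emph{range-clustering query} asks for the clustering directly: given an axis-aligned box~$Q$ and an integer $k$, partition $S\cap Q$ into at most $k$ clusters so as to minimize a given cost function. In the $k$-center problem, for example, the cost is the smallest radius for which every cluster fits in a ball.

These queries were introduced by Abrahamsen \etal~\cite{abbmm}. Their main theorem reduces a $(1+\eps)$-approximate query, with $k$ and $\eps$ chosen at query time, to clustering a quickly computed sample whose size does not depend on~$|S|$. This paper gives a simpler proof of that theorem.

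\mypara{Background.}
The proof in~\cite{abbmm} first finds a lower bound on the optimal cost, and then samples $S\cap Q$ at a resolution proportional to that bound. Both steps descend a compressed octree on $S$. The octree is not adapted to~$Q$, so the descent is steered by a range tree and by a centroid decomposition of the octree. The lower bound is then justified by building a second cover out of visited cubes and their parents, and comparing cube sizes in a case analysis.

Oh and Ahn~\cite{oa} treated $k$-median and $k$-means queries, and for $k$-center they reduced the term $k(\log n/\eps)^{d-1}$ in the query time to $k\log^{d-1}n+(k/\eps^{d-1})\log n$. They keep the compressed octree and equip its cells with persistent range trees. Earlier, Nekrich and Smid~\cite{ns} had combined range trees with coresets, for a precision fixed during preprocessing. The related problem of reporting a diverse subset of a query range was studied by Wang \etal~\cite{wmm}, who combine a range index with net hierarchies, and by Agarwal \etal~\cite{ass}.

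\mypara{Contributions.}
We prove the main theorem of~\cite{abbmm} (Theorem~1 in the arXiv version) for the same cost functions and with the same bounds. We do not match the improvement of Oh and Ahn for $d\geq 3$. The octree, its centroid decomposition and the second cover all disappear. For the lower bound we cut bounding boxes of $S\cap Q$ itself, and observe that two parallel cuts through a cluster, one below the other in the tree of cuts, force the cluster to be wide. For the sample we need no descent at all: each point carries one precomputed weight, and the sample is obtained from the heavy points in and around each box. Apart from range trees and range-maximum queries in arrays, the proof is self-contained.

The ingredients have the following origins. From~\cite{abbmm} we keep the reduction to a lower bound and a sample, the idea of looking at a cluster that meets more than $2^d$ boxes, and the idea of paying for individual range queries only near a boundary. Halving the longest edge of a bounding box is the fair-split rule of Callahan and Kosaraju~\cite{ck}; see also Vaidya~\cite{v}. Box decompositions were applied to $k$-center by Feder and Greene~\cite{fg}, and Lemma~\ref{le:lb} is a relative of the packing lemmas for such decompositions~\cite{ck,mm}. The weights come from the greedy permutation of Gonzalez~\cite{g}, whose prefixes are well known to be nets~\cite{hm}. Adding range maxima to a range tree goes back to Gabow \etal~\cite{gbt}. What is new here is the way these tools are combined to answer a query.

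%---------------------------------------------------------------
\section{Approximate Range-Clustering Queries}\label{sec:approx}

We first recall the setting of~\cite{abbmm}. Let $S$ be a set of $n$ points in $\Reals^d$, where $d\geq 2$ is a constant, and write $S_Q:=S\cap Q$. All boxes and cubes are axis-aligned. The \emph{size} of a box is the length of its longest edge, and $\bb(P)$ is the closed bounding box of a point set~$P$. We write $\diam(P)$ for the Euclidean diameter of $P$ and $d_\infty$ for the $L_\infty$-distance.

A \emph{$k$-clustering} of $P\subseteq S$ is a partition $\C$ of $P$ into at most $k$ clusters. It has a cost $\Phi(\C)\geq 0$, and $\Opt_k(P)$ is the least cost of a $k$-clustering of~$P$. A subset $R\subseteq P$ is a \emph{weak $r$-packing} for $P$ if every point of $P$ is within Euclidean distance $r$ of~$R$.

\begin{definition}[\cite{abbmm}]\label{def:regular}
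Let $c>0$. The cost function $\Phi$ is \emph{$(c,f(k))$-regular} if it has the following two properties.
\begin{itemize}
\item \emph{Diameter-sensitivity:} $\Phi(\C)\geq c\cdot\diam(C)$ for every clustering $\C$ and every cluster $C\in\C$.
\item \emph{Expansion:} if $R$ is a weak $r$-packing for $P\subseteq S$ and $k\geq 2$, then
\[
\Opt_k(R)\leq\Opt_k(P)\leq\Opt_k(R)+r f(k),
\]
and any $k$-clustering $\C$ of $R$ can be turned, in time $\Texp(n,k)$, into a $k$-clustering of $P$ of cost at most $\Phi(\C)+rf(k)$.
\end{itemize}
\end{definition}

\mypara{Examples.}
Euclidean $k$-center is $(1/2,1)$-regular and rectilinear $k$-center is $(1/(2\sqrt d),1)$-regular. In both cases we expand a solution by adding $r$ to each radius, which takes $O(k)$ time if the solution is given by its balls. Minimizing the sum of the radii changes $f(k)$ from $1$ to $k$. See~\cite{abbmm} for more examples.

\mypara{The data structure and query algorithm.}
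Let $\ssc(P,k)$ be an algorithm that clusters a set $P$ of $m$ points optimally in time $\Tss(m,k)$. As in~\cite{abbmm}, we take $\Tss$ to be at least linear in~$m$. For a query with parameters $k$ and $\eps$, put
\[
t:=\max\left(1,\ \frac{f(k)}{c\,\eps}\right).
\]
Algorithm~\ref{alg:query} answers the query using two subroutines, $\Cover$ and $\Sample$, which we describe in turn. We assume $S_Q\neq\emptyset$; the first range query detects the other case.

\begin{algorithm}
\caption{$\ClusterQuery(k,Q,\eps)$.}\label{alg:query}
\begin{enumerate}
\item $\B:=\Cover(k,Q)$. Let $\ell$ be the largest size of a box in $\B$.
\item If $\ell=0$, the boxes are the points of $S_Q$; return $\ssc(S_Q,k)$.
\item Set $s:=\ell/(4\sqrt d\,t)$ and $R:=\bigcup_{B\in\B}\Sample(B,s)$.
\item $\C:=\ssc(R,k)$.
\item Expand $\C$ to a $k$-clustering $\C^*$ of $S_Q$, with $r:=\ell/(2t)$, and return $\C^*$.
\end{enumerate}
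\end{algorithm}

\smallpara{The lower bound.}
Algorithm~\ref{alg:cover} covers $S_Q$ by at most $k2^d+1$ boxes.

\begin{algorithm}
\caption{$\Cover(k,Q)$.}\label{alg:cover}
\begin{enumerate}
\item $\B:=\{\bb(S_Q)\}$.
\item {\bf While} $|\B|\leq k2^d$ and $\B$ contains a box of positive size {\bf do}
  \begin{enumerate}
  \item[(i)] Take a largest box $B\in\B$, and let $x_i=z$ be the hyperplane that perpendicularly bisects a longest edge of $B$.
  \item[(ii)] \emph{Cut} $B$: replace it by its two \emph{children} $\bb(S\cap B\cap\{x_i\leq z\})$ and $\bb(S\cap B\cap\{x_i>z\})$.
  \end{enumerate}
\item Return $\B$.
\end{enumerate}
\end{algorithm}

A bounding box has a point of $S$ on every facet, so both children exist. They are disjoint, they lie in $B$, and together they contain $S\cap B$. Hence $\B$ always consists of disjoint boxes that lie in $Q$, cover $S_Q$, and each contain a point of~$S_Q$.

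\begin{lemma}\label{le:lb}
Let $\ell$ be the largest size of a box returned by $\Cover(k,Q)$. If $\Phi$ is $(c,f(k))$-regular, then $\Opt_k(S_Q)\geq c\,\ell/2$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$, so that $k2^d+1$ boxes are returned. They are the leaves of a binary tree whose internal nodes are the boxes that were cut. Every internal node has size at least $\ell$, since it was a largest box when it was cut and the largest size never increases.

In any $k$-clustering of $S_Q$, some cluster $C$ meets more than $2^d$ leaves. Say that a cut \emph{splits} $C$ if both children meet $C$. Walk down from the root, always moving to a child whose subtree has the most leaves meeting~$C$. The number of such leaves below us goes from more than $2^d$ to~$1$. It changes only at cuts that split $C$, and each time at least half of it remains. So we pass at least $d+1$ cuts that split $C$, and two of them are orthogonal to the same axis, say the $x_i$-axis.

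Let $B$ be the box cut by the later of the two, and let $[a,b]$ be its $x_i$-range; thus $b-a\geq\ell$. The box $B$ lies on one side of the earlier cut and $C$ has a point $p$ on the other side, so the $x_i$-coordinate of $p$ is outside $[a,b]$. Also, $C$ has a point in each half of $B$. The one in the half away from $p$ differs from $p$ by at least $(b-a)/2$ in its $x_i$-coordinate. Hence $\diam(C)\geq\ell/2$, and the lemma follows by diameter-sensitivity.\qed
\end{proof}

\smallpara{The sample.}
During preprocessing we order the points of $S$ greedily. The point $p_1$ is arbitrary and has weight $w(p_1):=\infty$. For $j>1$, the point $p_j$ is a point of $S$ farthest from $\{p_1,\dots,p_{j-1}\}$ in the $L_\infty$-metric, and $w(p_j)$ is its distance to this set. For $s>0$, let
\[
N_s:=\{q\in S: w(q)>s\}.
\]
This set is a net, in the following sense.
\begin{enumerate}
\item[(N1)] \emph{A cube of size $s$ contains at most one point of $N_s$.} Indeed, the distance between two points of $N_s$ is at least the weight of the later one, which exceeds~$s$.
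\item[(N2)] \emph{Every point of $S$ is within $L_\infty$-distance $s$ of $N_s$.} This is trivial if $N_s=S$. Otherwise, let $p_j$ be the first point not in $N_s$. By the choice of $p_j$, all of $S$ is within distance $w(p_j)\leq s$ of $\{p_1,\dots,p_{j-1}\}\subseteq N_s$.
\end{enumerate}

The net point that serves a point of $S\cap B$ may lie outside $B$, and even outside~$Q$. Algorithm~\ref{alg:sample} replaces such net points by nearby points in~$B$. Here $B^+$ is the box obtained by moving each facet of $B$ outward by $s$, and $K_q$ is the closed cube of size $2s$ centered at~$q$.

\begin{algorithm}
\caption{$\Sample(B,s)$.}\label{alg:sample}
\begin{enumerate}
\item Report $N_s\cap B^+$.
\item For each reported point $q$: if $q\in B$, select $q$; otherwise select an arbitrary point of $S\cap B\cap K_q$, if there is one.
\item Return the set of selected points.
\end{enumerate}
\end{algorithm}

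\begin{lemma}\label{le:sample}
Let $B$ be a closed box of size at most $\ell$, and let $g:=\lceil\ell/s\rceil+2$. Then $\Sample(B,s)$ returns a weak $2\sqrt d\,s$-packing for $S\cap B$. It reports at most $g^d$ points, of which at most $2d\,g^{d-1}$ lie outside~$B$.
\end{lemma}

\begin{proof}
All selected points are in $S\cap B$. Let $p\in S\cap B$. By (N2) there is a point $q\in N_s$ with $d_\infty(p,q)\leq s$. Then $q\in B^+$ and $p\in S\cap B\cap K_q$, so a point of $K_q$ is selected for~$q$. Its distance to $p$ is at most $\diam(K_q)=2\sqrt d\,s$.

The box $B^+$ has size at most $gs$, so $g^d$ cubes of size $s$ cover it. The set $B^+\setminus B$ is covered by $2d$ slabs of thickness $s$, one along each facet of $B^+$, and $g^{d-1}$ cubes of size $s$ cover each slab. Both counts now follow from~(N1).\qed
\end{proof}

\smallpara{The supporting data structure.}
It remains to implement the range queries. We use two standard results.
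\begin{itemize}
\item A range tree with fractional cascading~\cite[Chapter~5]{bcko} uses $O(n\log^{d-1}n)$ storage, including the arrays of points at its last level. Given a box $Z$, each of whose facets may be open or closed, it finds in $O(\log^{d-1}n)$ time a partition of $S\cap Z$ into $O(\log^{d-1}n)$ contiguous subarrays. (Cascading both ends of the last query interval gives the first and last index of each subarray.)
\item An array of numbers can be augmented, in linear space, so that the position of a maximum in any given contiguous subarray is found in $O(1)$ time~\cite{bf,gbt}.
\end{itemize}

\begin{lemma}\label{le:ds}
With $O(n\log^{d-1}n)$ storage we can do the following for any box $Z$ and any $s>0$:
\begin{enumerate}
\item[(i)] find $\bb(S\cap Z)$ and a point of $S\cap Z$, or decide that $S\cap Z=\emptyset$, in $O(\log^{d-1}n)$ time;
\item[(ii)] report $N_s\cap Z$ in $O(\log^{d-1}n+|N_s\cap Z|)$ time.
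\end{enumerate}
\end{lemma}

\begin{proof}
Augment each array of the range tree for maxima with respect to the $2d+1$ keys $\pm x_1,\dots,\pm x_d$ and $w$. For~(i), take the maxima of the first $2d$ keys over the subarrays of~$Z$. For~(ii), find the heaviest point of each subarray. If its weight is at most $s$, the subarray is finished; otherwise report the point and recurse on the parts to its left and right. A subarray with $j$ reported points causes at most $2j+1$ calls.\qed
\end{proof}

The structure of Lemma~\ref{le:ds} is all that we store. We can now prove the theorem.

\begin{theorem}[Abrahamsen \etal~\cite{abbmm}]\label{thm:main}
Let $S$ be a set of $n$ points in $\Reals^d$ and let $\Phi$ be $(c,f(k))$-regular. We can store $S$ in $O(n\log^{d-1}n)$ space so that, given a box $Q$, an integer $k\geq 2$ and $\eps>0$, a $k$-clustering of $S_Q$ of cost at most $(1+\eps)\Opt_k(S_Q)$ can be found in time
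\[
O\Big(k\,(t\log n)^{d-1}+\Tss\big(O(kt^d),k\big)+\Texp(n,k)\Big),
\]
where $t=\max(1,f(k)/(c\,\eps))$.
\end{theorem}

\begin{proof}
We analyze $\ClusterQuery$. The call to $\Cover$ makes at most $k2^d$ cuts. Each takes two queries of type~(i) and $O(1)$ operations on a heap of at most $n$ boxes, for a total of $O(k\log^{d-1}n)$ time. If $\ell=0$, then $S_Q$ has $O(k)$ points and we cluster it optimally. So assume $\ell>0$.

The sets $S\cap B$ with $B\in\B$ partition $S_Q$, and $2\sqrt d\,s=\ell/(2t)=r$. By Lemma~\ref{le:sample}, $R$ is therefore a weak $r$-packing for $S_Q$. The expansion property, the inequality $f(k)\leq c\,\eps t$, and Lemma~\ref{le:lb} give
\[
\Phi(\C^*)\leq\Opt_k(R)+rf(k)\leq\Opt_k(S_Q)+\eps\cdot c\,\ell/2\leq(1+\eps)\Opt_k(S_Q).
\]

In Lemma~\ref{le:sample} we have $g=O(t)$. Thus each of the $O(k)$ calls to $\Sample$ makes one query of type~(ii), which reports $O(t^d)$ points, and $O(t^{d-1})$ queries of type~(i). Repeated selections of a point are discarded by marking. Hence $R$ has $O(kt^d)$ points and is found in $O(kt^d+k(t\log n)^{d-1})$ time. The term $kt^d$ is absorbed by $\Tss$, and the last two steps of the algorithm account for the remaining terms.\qed
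\end{proof}

\emph{Remark.}
Our statement makes explicit three conventions that are implicit in~\cite{abbmm}. The sample size is determined only up to a constant factor, the ratio $f(k)/(c\,\eps)$ is taken to be at least~$1$, and $d\geq 2$, so that searches costing $O(\log n)$ are absorbed. For $d=1$ our proof works with a sorted array in place of the range tree, and the first term of the query time becomes $k\log n$.

\medskip
For $k$-center in the plane and $\eps\leq 1$ we have $t=O(1/\eps)$. This gives the following bound, from which the bounds in Corollary~1 of~\cite{abbmm} follow by using the same single-shot algorithms.

\begin{corollary}
Let $S$ be a set of $n$ points in $\Reals^2$. With $O(n\log n)$ storage, and for any $0<\eps\leq 1$, a rectilinear or Euclidean $k$-center query can be answered $(1+\eps)$-approximately in $O\big((k/\eps)\log n+\Tss(O(k/\eps^2),k)\big)$ time.
\end{corollary}

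%---------------------------------------------------------------
\section{Discussion}\label{sec:discussion}

We have shown that one augmented range tree suffices for approximate range-clustering queries with any regular cost function. Coordinates are handled only by arithmetic and comparisons, whereas the octree of~\cite{abbmm} is built in a model that provides smallest canonical cubes in constant time.

Theorem~\ref{thm:main}, like the original, makes no claim about preprocessing time. Computing the weights from their definition takes $O(n^2)$ time. If this matters, note that Lemma~\ref{le:sample} changes only in its constants when (N1) is weakened to cubes of size $\Omega(s)$. The weights can then be read off from the nested nets that Har-Peled and Mendel~\cite{hm} construct in $O(n\log n)$ expected time.

Two questions remain.
\begin{itemize}
\item Can the net points outside a box be replaced faster than by one range query each, so that the bound of Oh and Ahn~\cite{oa} gets an equally short proof?
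\item $\Cover$ needs only bounding-box queries, which dynamic range trees support. Can the weights also be maintained efficiently under insertions and deletions?
\end{itemize}

\end{document}
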